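\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Par}{\mathbf{P}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Tf}{\mathsf{T}}
\newcommand{\oc}{{!}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\ct}{\mathsf{c}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\flip}{\mathsf{s}}
\newcommand{\ev}{\mathsf{ev}}
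\newcommand{\cur}{\mathsf{cur}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\dupl}{\mathrm{copy}}
\newcommand{\erase}{\mathrm{erase}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Coherent differentiation from partial functions on degrees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Walch attach a theory of coherent differentiation to every
nonnegative partial commutative monoid $D$ of degrees. They show that a
suitable coalgebra structure on the object representing summability yields a
differentiation monad, or bimonad, on the Kleisli category of a model of linear
logic, and that exactly one such structure exists when the exponential is free.

We give a shorter proof, under the same hypotheses. The structural maps of the
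theory are the images of six partial functions between powers of $D$, so their
equations can be read in $D$ itself. The distributive law is described by one
identity, which says that promotion commutes with uncurrying, and its axioms
follow by substitution. Neither mates nor the isomorphism between comonoids and
coalgebras is needed.
\end{abstract}

\section*{Introduction}

The models of the differential $\lambda$-calculus and of differential linear
logic \cite{ER03,BCS06} allow any two parallel morphisms to be added. This
excludes coherence spaces and probabilistic coherence spaces, where sums are
partial. Coherent differentiation \cite{Ehr23} and coherent Taylor expansion
\cite{EW25} recover these models by differentiating only along summable
families. In \cite{EW26}, Ehrhard and Walch unify the two theories by indexing
such families with a partial commutative monoid $D$.

\paragraph{Coherent differentiation.}
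Here is an informal picture. Let $f:[0,1]\to[0,1]$ be a power series with
nonnegative coefficients, and let $(x_i)_{i\in D}$ be nonnegative reals with sum
at most $1$. Take symbols $t^i$, with $t^it^j=t^{i+j}$ if $i+j$ is defined in $D$
and $t^it^j=0$ otherwise, and expand
\[
  f\Big(\sum_{i\in D}x_it^i\Big)=\sum_{i\in D}y_it^i .
\]
The $D$-derivative $\Tf f$ sends $(x_i)$ to $(y_i)$. For $D=\{0,1\}$ we get
$y_1=f'(x_0)x_1$ if $1+1$ is undefined, and $y_1=f(x_0+x_1)-f(x_0)$ if $1+1=1$.

In a model $\cL$ of linear logic, the summable families of $X$ form an object
$\Sf X$. Usually $\Sf$ is \emph{representable}, that is,
$\Sf X=(\bD\multimap X)$ for a fixed object $\bD$. The main theorem of
\cite{EW26} has three parts.
\begin{enumerate}
\item A distributive law $\partial:\oc\Sf\Rightarrow\Sf\oc$ satisfying the axioms
  of $D$-differentiation extends $\Sf$ to a commutative strong symmetric monad
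  $\Tf$ on the Kleisli category $\cL_\oc$. This is a symmetric bimonad if $D$ is
  total and $\partial$ is compatible with summation.
\item In the representable case, a $\oc$-coalgebra structure on $\bD$ that is
  preserved by the structural maps of $\bD$ induces such a law.
\item If moreover the exponential is free, exactly one such coalgebra structure
  exists, and it is compatible with summation when $D$ is total.
\end{enumerate}

\paragraph{Contribution of the paper.}
We prove the three parts from the definitions, as Theorems~\ref{th:kleisli},
\ref{th:representable} and~\ref{th:lafont}. There are two ideas.

The first is that a summable family can be pushed forward along any partial
function $\varphi:D^m\rightharpoonup D^n$, by summing over the fibres. This gives
a natural transformation $[\varphi]:\Sf^m\Rightarrow\Sf^n$ and a morphism
$\varphi^*:\bD^{\otimes n}\to\bD^{\otimes m}$. Both constructions preserve
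composition and products, and together they produce all the maps of the bimonad
$\Sf$ and of the bimonoid $\bD$. The equations between these maps become
equalities of partial functions.

The second is to read the formula above as saying that $\Tf f$ is $f$ evaluated
on points depending on a parameter in $\bD$. If $x^\oc$ denotes promotion and
$\ol x$ uncurrying, this is the identity
\[
  \ol{\partial\,x^\oc}=(\ol x)^\oc .
\]
It shows in two lines that $[\varphi]$ is compatible with $\partial$ exactly when
$\varphi^*$ is a coalgebra morphism.

\paragraph{Contents.}
Section~\ref{sec:prelim} fixes the categorical background.
Section~\ref{sec:sum} constructs $[\varphi]$ and Section~\ref{sec:rep} constructs
$\varphi^*$. Section~\ref{sec:diff} proves the theorem. We do not revisit the
examples of \cite{EW26}, nor its applications to function spaces and fixpoints.

\paragraph{Comparison with previous proofs.}
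The formula for $\partial$ and the use of the free exponential are due to Ehrhard
\cite{Ehr23}, who treats $D=\{0,1\}$ with $1+1$ undefined by explicit
computations. These are organized by the mate construction in \cite{EW25}, for
$D=\mathbb N$. The proof in \cite{EW26}, the only one we know for general $D$,
streamlines this further. It verifies the bimonad equations for $\Sf$ and the
bimonoid equations for $\bD$ one at a time. It then transports the bimonoid along
strong monoidal functors, through comonoids, coalgebras, distributive laws and
Kleisli extensions. One of these functors is obtained by mates. Uniqueness uses
the cartesian structure of the Eilenberg--Moore category and its isomorphism with
the category of comonoids.

Here Lemma~\ref{lem:par} replaces both lists of equations, and
Lemma~\ref{lem:key} replaces the mates and the category of distributive laws. The
two theorems on the Eilenberg--Moore category give way to the elementary
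Lemma~\ref{lem:coalg}. The construction of the multiplication of $\bD$ in
\cite[\S5.4]{EW26} takes $\bD$ to be a product of copies of $1$, which we do not
need. We import only standard facts, all used in \cite{EW26} as well: the basic
structure of a model of linear logic, the Kleisli extension given by a
distributive law, and the strength of a monoidal monad.

\paragraph{Related work.}
Letting partial functions act on summable tuples is the idea behind Segal's
$\Gamma$-objects \cite{Seg74}, and Leung \cite{Leu17} encodes the equations of a
tangent structure by one monoidal functor. Differentiating by adding an
infinitesimal parameter is the method of synthetic differential geometry
\cite{Koc06}. For additive models of linear logic it is developed by Cockett,
Lemay and Lucyshyn-Wright \cite{CLL20}, and the link between $\Sf$ and formal
power series is pointed out in \cite[\S4.2]{EW26}. Lemma~\ref{lem:coalg} is a
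fragment of the classical theory \cite{Bie95,Mel09}, and the existence half of
Theorem~\ref{th:lafont} is the usual comparison argument. The second part of the
theorem has an interest of its own, since K\"othe spaces have a Taylor expansion
\cite{TW26}, for a weaker notion of sum than ours, while their exponential is not
free \cite{GTW26}.

\section{Categorical preliminaries}\label{sec:prelim}

We treat monoidal categories as strict and write $\gamma$ for the symmetry. An
object also denotes its identity. For possibly undefined expressions,
$e\simeq e'$ means that if either is defined then both are, and they are equal.

\subsection{Symmetric monoids and partial functions}

\begin{definition}
A \emph{symmetric monoid} in a monoidal category is a monoid $(M,u,m)$ with an
involution $s$ of $M\otimes M$ satisfying the Yang--Baxter equation and
\[
  ms=m,\qquad s(u\otimes M)=M\otimes u,\qquad
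  s(m\otimes M)=(M\otimes m)(s\otimes M)(M\otimes s).
\]
\emph{Symmetric comonoids} $(M,e,d,s)$ are dual. Two such structures with the same
$s$ form a \emph{symmetric bimonoid} if
\[
  eu=\id,\quad em=e\otimes e,\quad du=u\otimes u,\quad
  dm=(m\otimes m)(M\otimes s\otimes M)(d\otimes d).
\]
In a category of endofunctors we speak of symmetric monads, comonads and bimonads.
\end{definition}

A commutative monoid or comonoid is symmetric, with $s=\gamma$.

\begin{convention}
Throughout, $D$ is an at most countable set with at least two elements, equipped
with an element $0$ and a partial addition such that $i+0=i$, $i+j\simeq j+i$ and
$(i+j)+k\simeq i+(j+k)$. It is \emph{nonnegative}: $i+j=0$ implies $i=j=0$. It is
\emph{total} if $i+j$ is always defined.
\end{convention}

Let $\Par$ be the category whose objects are the sets $D^n$, with $D^0=\{*\}$,
and whose morphisms are the partial functions. It is symmetric monoidal for the
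product of sets. We need the six morphisms below. The last two columns name their
images under the functors of Sections~\ref{sec:sum} and~\ref{sec:rep}.
\begin{center}
\begin{tabular}{llll}
\toprule
$\varphi$ & action & $[\varphi]$ & $\varphi^*$\\
\midrule
$\zero$ & $*\mapsto0$ & $\iota_0:\mathsf{Id}\Rightarrow\Sf$ & $\varepsilon:\bD\to1$\\
$\add$ & $(i,j)\mapsto i+j$ & $\theta:\Sf^2\Rightarrow\Sf$ & $\delta:\bD\to\bD\otimes\bD$\\
$\erase$ & $i\mapsto *$ & $\sigma:\Sf\Rightarrow\mathsf{Id}$ & $\Delta:1\to\bD$\\
$\dupl$ & $i\mapsto(i,i)$ & $\ell:\Sf\Rightarrow\Sf^2$ & $\mu:\bD\otimes\bD\to\bD$\\
$\swap$ & $(i,j)\mapsto(j,i)$ & $\flip:\Sf^2\Rightarrow\Sf^2$ & $\gamma:\bD\otimes\bD\to\bD\otimes\bD$\\
$\base$ & $0\mapsto*$, undefined elsewhere & $\pi_0:\Sf\Rightarrow\mathsf{Id}$ & $e_0:1\to\bD$\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}\label{lem:par}
In $\Par$, $(D,\zero,\add)$ is a commutative monoid and $(D,\erase,\dupl)$ is a
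commutative comonoid. The maps $\zero$, $\add$, $\dupl$ and $\base$ are monoid
morphisms. If $D$ is total then so is $\erase$, and $D$ is a bimonoid.
\end{lemma}
\begin{proof}
The monoid laws are the axioms of $D$, and the comonoid laws hold for any set. A
map $\varphi$ is a monoid morphism when $\varphi(0)=0$ and
$\varphi(a+b)\simeq\varphi(a)+\varphi(b)$, with componentwise sums. This is clear
for $\zero$ and $\dupl$. For $\add$ it follows from associativity and
commutativity. For $\base$ it is nonnegativity, and for $\erase$ it is totality.
The bimonoid equations say that $\erase$ and $\dupl$ are monoid morphisms.
\end{proof}

\subsection{Resource categories and coalgebras}

A \emph{resource category}, or Seely category, is a symmetric monoidal category
$\cL$ with finite products $(\with,\top)$, a comonad $(\oc,\der,\dig)$, and
coherent Seely isomorphisms $1\cong\oc\top$ and
$\oc X_1\otimes\oc X_2\cong\oc(X_1\with X_2)$. We write $p_1,p_2$ for the
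projections. We use only the following standard structure
\cite{Bie95}, \cite[\S7]{Mel09}.
\begin{itemize}
\item[(R1)] Maps $\mm^0:1\to\oc1$ and $\mm^2:\oc X\otimes\oc Y\to\oc(X\otimes Y)$
  make $\oc$ a lax symmetric monoidal comonad.
\item[(R2)] Each $\oc X$ is a commutative comonoid $(\oc X,\wk,\ct)$, and all
  $\oc f$, $\dig$, $\mm^0$, $\mm^2$ are comonoid morphisms.
\item[(R3)] The inverse of the binary Seely isomorphism is
  $\chi=(\oc p_1\otimes\oc p_2)\,\ct$.
\end{itemize}
The category is \emph{Lafont} if $\oc X$ is the cofree commutative comonoid on
$X$. This means that each morphism from a commutative comonoid $C$ to $X$ equals
$\der\,g$ for exactly one comonoid morphism $g:C\to\oc X$.

We write $h_P:P\to\oc P$ for the structure of a $\oc$-coalgebra $P$. By (R1),
coalgebras form a symmetric monoidal category, with $h_1=\mm^0$ and
$h_{P\otimes Q}=\mm^2(h_P\otimes h_Q)$. The \emph{promotion} of a morphism
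$x:P\to X$ of $\cL$ is $x^\oc=(\oc x)h_P$. For any $f:X\to Y$ and any coalgebra
morphism $u:Q\to P$ we have
\begin{equation}\label{eq:prom}
  \der\,x^\oc=x,\qquad(\oc f)\,x^\oc=(fx)^\oc,\qquad
  \dig\,x^\oc=(x^\oc)^\oc,\qquad x^\oc u=(xu)^\oc .
\end{equation}
The third equation says that $x^\oc$ is a coalgebra morphism into $(\oc X,\dig)$.
Since $\der^\oc=\id$, \emph{two morphisms out of $\oc X$ are equal if they agree
on all promotions}.

For a coalgebra $P$, set $\wk_P=\wk\,h_P$ and $\ct_P=(\der\otimes\der)\,\ct\,h_P$.

\begin{lemma}\label{lem:coalg}
Let $P$ and $Q$ be coalgebras.
\begin{enumerate}
\item[(a)] For all $x:P\to X$ we have $\wk\,x^\oc=\wk_P$ and
  $\ct\,x^\oc=(x^\oc\otimes x^\oc)\,\ct_P$.
\item[(b)] $\ct_{P\otimes Q}=(P\otimes\gamma\otimes Q)(\ct_P\otimes\ct_Q)$.
\item[(c)] If $(P,e,d)$ is a comonoid and $e,d$ are coalgebra morphisms, then
  $e=\wk_P$ and $d=\ct_P$.
\end{enumerate}
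\end{lemma}
\begin{proof}
By naturality of $\wk$, $\ct$ and $\der$, every coalgebra morphism $u:P\to Q$
satisfies
\begin{equation}\label{eq:natural}
  \wk_Q\,u=\wk_P,\qquad \ct_Q\,u=(u\otimes u)\,\ct_P .
\end{equation}
For $Q=(\oc X,\dig)$ we have $\wk_Q=\wk$ and $\ct_Q=\ct$, as $\dig$ is a comonoid
morphism. Taking $u=x^\oc$ gives (a). Item (b) holds because $\mm^2$ is a comonoid
morphism and $\der\,\mm^2=\der\otimes\der$.

For (c), apply \eqref{eq:natural} to $e$. Since $\wk_1=\wk\,\mm^0=\id$, we get
$e=\wk_P$. By (a) with $x=\id$,
\[
  (e\otimes P)\,\ct_P=(\wk\otimes\der)(h_P\otimes h_P)\,\ct_P
  =(\wk\otimes\der)\,\ct\,h_P=\id,
\]
and likewise $(P\otimes e)\,\ct_P=\id$. Now \eqref{eq:natural} for $d$ and (b) give
\[
  (P\otimes\gamma\otimes P)(\ct_P\otimes\ct_P)\,d=(d\otimes d)\,\ct_P .
\]
As in the Eckmann--Hilton argument, composing with
$P\otimes e\otimes e\otimes P$ leaves $d=\ct_P$.
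\end{proof}

\subsection{Distributive laws}

The Kleisli category $\cL_\oc$ has $\cL_\oc(X,Y)=\cL(\oc X,Y)$ and
$g\circ f=g\,f^\oc$. The functor $J:\cL\to\cL_\oc$ sends $k$ to $k\,\der$, so that
$Jk\circ f=kf$ and $g\circ Jk=g\,(\oc k)$.

For an endofunctor $\Sf$ of $\cL$, a \emph{distributive law} is a natural
transformation $\partial:\oc\Sf\Rightarrow\Sf\oc$ such that
$(\Sf\der)\,\partial=\der$ and $(\Sf\dig)\,\partial=\partial\,(\oc\partial)\,\dig$.
Then $\Tf X=\Sf X$ and $\Tf f=(\Sf f)\,\partial$ define an endofunctor of $\cL_\oc$
with $\Tf J=J\Sf$ \cite{PW02}. Define $\partial^n:\oc\Sf^n\Rightarrow\Sf^n\oc$ by
$\partial^0=\id$ and $\partial^{n+1}=(\Sf\partial^n)\,\partial$, so that
$\Tf^nf=(\Sf^nf)\,\partial^n$. A natural transformation
$\alpha:\Sf^m\Rightarrow\Sf^n$ is \emph{compatible} with $\partial$ if
$\partial^n(\oc\alpha)=\alpha\,\partial^m$.

\begin{lemma}\label{lem:transfer}
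If $\Sf$ is a symmetric monad, comonad or bimonad whose structural maps $\alpha$
are compatible with $\partial$, then $\Tf$ is one too, with structural maps
$J\alpha$.
\end{lemma}
\begin{proof}
Each $J\alpha$ is natural, since
\[
  J\alpha\circ\Tf^mf=\alpha\,(\Sf^mf)\,\partial^m=(\Sf^nf)\,\alpha\,\partial^m
  =(\Sf^nf)\,\partial^n(\oc\alpha)=\Tf^nf\circ J\alpha .
\]
The equations carry over because $J$ is a functor and $\Tf J=J\Sf$.
\end{proof}

\section{Summability structures}\label{sec:sum}

\begin{convention}
Index sets are finite if $D$ is finite, and at most countable otherwise.
\end{convention}

A \emph{strong partial commutative monoid} (SPCM) is a nonempty set with a partial
sum on indexed families, such that a singleton family sums to its element and
\begin{equation}\tag{PA}
  \sum_{i\in I}x_i\simeq\sum_{k\in K}\ \sum_{\varphi(i)=k}x_i
  \qquad\text{for every function }\varphi:I\to K .
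\end{equation}
By (PA), subfamilies of summable families are summable. In particular the empty
family has a sum $0$. Taking $\varphi$ injective shows that padding a family with
zeros changes neither its summability nor its sum.

\begin{definition}
Let $\cL$ be a category whose hom-sets are SPCMs, with zeros absorbing for
composition. A \emph{$D$-summability structure} is an endofunctor $\Sf$ with
natural transformations $\pi_i:\Sf\Rightarrow\mathsf{Id}$ for $i\in D$ and
$\sigma:\Sf\Rightarrow\mathsf{Id}$, such that the $\pi_i$ are jointly monic and:
\begin{itemize}
\item (S-witness) a family $(f_i:X\to Y)_{i\in D}$ is summable iff it has a
  \emph{witness} $x:X\to\Sf Y$ with $\pi_ix=f_i$ for all $i$, and then its sum is
  $\sigma x$;
\item (S-sum) a family $(x_k:X\to\Sf Y)_{k\in K}$ is summable whenever
  $(\sigma x_k)_{k\in K}$ is.
\end{itemize}
\end{definition}

We fix such a structure. The witness $\id$ shows that $\sum_i\pi_i=\sigma$.

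\subsection{Bilinearity and iterated witnesses}

A map $F$ between SPCMs \emph{preserves} a sum $\sum_ix_i$ if $(Fx_i)_i$ is
summable with sum $F(\sum_ix_i)$.

\begin{lemma}\label{lem:bilinear}
A map that preserves $0$ and $D$-indexed sums preserves all sums. In particular,
composition preserves sums in each variable.
\end{lemma}
\begin{proof}
Padding with zeros handles every index set that injects into $D$. If $D$ is
infinite, these are all the index sets. If $D$ is finite, they include those with
two elements, and we conclude by induction using (PA). Finally, if $x$ is a witness
of $(f_i)_{i\in D}$, then $(\Sf g)\,x\,k$ is a witness of $(gf_ik)_{i\in D}$, and
$\sigma\,(\Sf g)\,x\,k=g\,\sigma x\,k$.
\end{proof}

For $a\in D^n$ let $\pi_a=\pi_{a_n}\cdots\pi_{a_1}:\Sf^nX\to X$. These maps are
natural and jointly monic. They form a summable family by
Lemma~\ref{lem:bilinear} and (PA).

\begin{lemma}\label{lem:witness}
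For each summable family $(f_a:X\to Y)_{a\in D^n}$ there is a unique
$x:X\to\Sf^nY$ with $\pi_ax=f_a$ for all $a$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Given a summable family
$(f_{(a,i)})_{(a,i)\in D^n\times D}$, let $g_a:X\to\Sf Y$ be the witness of
$(f_{(a,i)})_{i}$. By (PA) the family $(\sigma g_a)_a$ is summable, hence so is
$(g_a)_a$ by (S-sum). Apply the inductive hypothesis to $(g_a)_a$.
\end{proof}

\subsection{The monad and comonad structures of the summability functor}

\begin{proposition}\label{prop:push}
For each $\varphi:D^m\rightharpoonup D^n$ there is a unique natural transformation
$[\varphi]:\Sf^m\Rightarrow\Sf^n$ such that
\[
  \pi_b[\varphi]=\sum_{\varphi(a)=b}\pi_a\qquad\text{for all }b\in D^n.
\]
This defines a strict monoidal functor from $\Par$ to the endofunctors of $\cL$.
\end{proposition}
\begin{proof}
By (PA), applied to the $\pi_a$ with $a$ in the domain of $\varphi$, the right-hand
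sides form a summable family. So Lemma~\ref{lem:witness} defines $[\varphi]$. The
rest is checked after composing with projections, using Lemma~\ref{lem:bilinear}
and (PA). Naturality comes from that of the $\pi_a$, and $[\id]=\id$. For
composites,
\[
  \pi_c[\psi][\varphi]=\sum_{\psi(b)=c}\ \sum_{\varphi(a)=b}\pi_a=\pi_c[\psi\varphi].
\]
For products, with $\psi:D^p\rightharpoonup D^q$,
\[
  \pi_{(b,b')}\,\Sf^n([\psi]_X)\,[\varphi]_{\Sf^pX}
  =\pi_{b'}[\psi]\,\pi_b[\varphi]
  =\sum_{\psi(a')=b'}\ \sum_{\varphi(a)=b}\pi_{a'}\pi_a
  =\pi_{(b,b')}[\varphi\times\psi].\qedhere
\]
\end{proof}

We have $[\erase]=\sigma$ and $[\base]=\pi_0$. The other entries in the third
column of the table are the structural maps of \cite[\S4.2]{EW26}, since they
satisfy the same defining equations:
\[
  \pi_i\iota_0=\begin{cases}\id&i=0\\0&i\neq0,\end{cases}\qquad
  \pi_i\theta=\sum_{l+r=i}\pi_l\pi_r,\qquad
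  \pi_i\pi_j\ell=\begin{cases}\pi_i&i=j\\0&i\neq j,\end{cases}\qquad
  \pi_i\pi_j\flip=\pi_j\pi_i .
\]
Applying the functor $[-]$ to Lemma~\ref{lem:par} gives all their equations at once.

\begin{corollary}\label{cor:bimonad}
$(\Sf,\iota_0,\theta,\flip)$ is a symmetric monad and $(\Sf,\sigma,\ell,\flip)$ is
a symmetric comonad. If $D$ is total, they form a symmetric bimonad.
\end{corollary}

\section{Summability structures in the representable case}\label{sec:rep}

\begin{definition}
Let $\cL$ be symmetric monoidal closed. The summability structure is
\emph{representable} if $\Sf=(\bD\multimap-)$ for some object $\bD$, and $\pi_i$
and $\sigma$ are given by precomposition with morphisms $e_i:1\to\bD$ and
$\Delta:1\to\bD$.
\end{definition}

In \cite{EW26} the $e_i$ are assumed jointly epic. This makes the $\pi_i$ jointly
monic, because the left adjoints $P\otimes-$ preserve jointly epic families.

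Assume representability in this section. For $x:P\to\Sf^nX$, let
$\ol x:P\otimes\bD^{\otimes n}\to X$ be its $n$-fold uncurrying. With
$e_a=e_{a_1}\otimes\cdots\otimes e_{a_n}$ we have
\begin{equation}\label{eq:bar}
  \pi_ax=\ol x\,(P\otimes e_a),\qquad
  \ol{(\Sf^nf)\,x}=f\,\ol x,\qquad
  \ol{x\,u}=\ol x\,(u\otimes\bD^{\otimes n}),
\end{equation}
and $\sigma x=\ol x\,(P\otimes\Delta)$ when $n=1$. In particular the maps
$P\otimes e_a$, for $a\in D^n$, are jointly epic.

\begin{lemma}\label{lem:tensor}
The tensor product preserves sums in each variable.
\end{lemma}
\begin{proof}
By symmetry and Lemma~\ref{lem:bilinear}, it suffices to show that $Z\otimes-$
preserves $0$ and $D$-indexed sums. If $x$ is a witness of $(f_i)_{i\in D}$, define
$y$ by $\ol y=Z\otimes\ol x$. Then $\pi_iy=Z\otimes f_i$ and
$\sigma y=Z\otimes\sigma x$, as required.

For zeros, choose $u$ with $\cur(u)=0$. Then
$\cur(0)=\cur(0\,u)=(Z\multimap0)\,\cur(u)=0$. Also
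$\cur(0\otimes Z)=\cur(\id)\,0=0$. Hence $0\otimes Z=0$, and $Z\otimes0=0$ by
symmetry.
\end{proof}

\begin{proposition}\label{prop:pull}
For each $\varphi:D^m\rightharpoonup D^n$ there is a unique
$\varphi^*:\bD^{\otimes n}\to\bD^{\otimes m}$ such that
$\varphi^*e_b=\sum_{\varphi(a)=b}e_a$ for all $b\in D^n$. This defines a strict
symmetric monoidal functor $\Par^{\mathrm{op}}\to\cL$. For all $x:P\to\Sf^mX$,
\begin{equation}\label{eq:pull}
  \ol{[\varphi]\,x}=\ol x\,(P\otimes\varphi^*).
\end{equation}
\end{proposition}
\begin{proof}
Let $v:1\to\Sf^m(\bD^{\otimes m})$ be such that $\ol v=\id$, so that $\pi_av=e_a$.
Set $\varphi^*=\ol{[\varphi]v}$. Then
$\varphi^*e_b=\pi_b[\varphi]v=\sum_{\varphi(a)=b}e_a$. The rest follows by joint
epicity, using Lemmas~\ref{lem:bilinear} and~\ref{lem:tensor}. We have $\id^*=\id$,
$\swap^*=\gamma$ and
\[
  \varphi^*\psi^*e_c=\sum_{\psi\varphi(a)=c}e_a,\qquad
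  (\varphi^*\otimes\psi^*)\,e_{(b,b')}=\sum_{\varphi(a)=b,\ \psi(a')=b'}e_{(a,a')}.
\]
Both sides of \eqref{eq:pull}, precomposed with $P\otimes e_b$, equal
$\sum_{\varphi(a)=b}\pi_ax$.
\end{proof}

We have $\erase^*=\sum_ie_i=\Delta$ and $\base^*=e_0$. The maps
$\varepsilon=\zero^*$, $\delta=\add^*$ and $\mu=\dupl^*$ are those of
\cite[\S5.4]{EW26}, being characterized by
\[
  \varepsilon e_i=\begin{cases}\id&i=0\\0&i\neq0,\end{cases}\qquad
  \delta e_i=\sum_{l+r=i}e_l\otimes e_r,\qquad
  \mu\,(e_i\otimes e_j)=\begin{cases}e_i&i=j\\0&i\neq j.\end{cases}
\]
We now apply the functor $(-)^*$ to Lemma~\ref{lem:par}.

\begin{corollary}\label{cor:bimonoid}
$(\bD,\varepsilon,\delta)$ is a commutative comonoid and $(\bD,\Delta,\mu)$ is a
commutative monoid. The maps $\varepsilon$, $\delta$, $\mu$ and $e_0$ are comonoid
morphisms. If $D$ is total then so is $\Delta$, and $\bD$ is a bimonoid.
\end{corollary}

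\section{The $D$-differentiation structure}\label{sec:diff}

\begin{convention}
From now on $\cL$ is a resource category with a $D$-summability structure. As in
\cite[\S6]{EW26}, we assume that $\otimes$ preserves sums in each variable and that
$\Sf$ preserves finite products. Both conditions are automatic in the representable
case, by Lemma~\ref{lem:tensor} and because $\Sf$ is then a right adjoint.
\end{convention}

The family $(\pi_l\otimes\pi_r)_{l,r}$ is summable. So there is a unique
$\Lambda:\Sf X\otimes\Sf Y\to\Sf(X\otimes Y)$ with
$\pi_i\Lambda=\sum_{l+r=i}\pi_l\otimes\pi_r$ for all $i$.

\begin{definition}\label{def:diff}
A \emph{$D$-differential structure} is a distributive law
$\partial:\oc\Sf\Rightarrow\Sf\oc$ with which $\pi_0$, $\flip$, $\iota_0$, $\theta$
and $\ell$ are compatible, and such that
\begin{equation}\label{eq:with}
  (\Sf\chi)\,\partial
  =\Lambda\,(\partial\otimes\partial)\,\chi\;\oc\langle\Sf p_1,\Sf p_2\rangle
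  \ :\ \oc\Sf(X_1\with X_2)\to\Sf(\oc X_1\otimes\oc X_2).
\end{equation}
It \emph{satisfies (sum)} if $\sigma$ is also compatible with $\partial$.
\end{definition}

These are the axioms (chain), (local), (Schwarz), (add), (lift), ($\with$) and (sum)
of \cite[\S6]{EW26}. Equation~\eqref{eq:with} is the diagram ($\with$) with its
three isomorphisms inverted.

\begin{theorem}\label{th:kleisli}
For every $D$-differential structure, $(\Tf,J\iota_0,J\theta,J\flip)$ is a symmetric
monad on $\cL_\oc$, and it is commutative strong with respect to $\with$. If (sum)
holds then $(\Tf,J\sigma,J\ell,J\flip)$ is a symmetric comonad. If moreover $D$ is
total, the two form a symmetric bimonad.
\end{theorem}
\begin{proof}
Everything but the strength follows from Corollary~\ref{cor:bimonad} and
Lemma~\ref{lem:transfer}. The functor $\Tf$ preserves finite products, since
$\Tf\top=\Sf\top$ is terminal and
$\langle\Tf Jp_1,\Tf Jp_2\rangle=J\langle\Sf p_1,\Sf p_2\rangle$ is invertible. The
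inverses of these comparison maps make a product-preserving monad symmetric
monoidal, and a symmetric monoidal monad is commutative strong \cite{Koc72}.
\end{proof}

\subsection{The $D$-differentiation structure, in the representable case}

Assume from now on that the summability structure is representable.

\begin{definition}
A \emph{representable $D$-differential structure} is a coalgebra structure
$h:\bD\to\oc\bD$ for which $e_0$, $\varepsilon$, $\delta$ and $\mu$ are coalgebra
morphisms. It \emph{satisfies (sum)} if $\Delta$ is one too.
\end{definition}

Let $h$ be any coalgebra structure on $\bD$, and let $\ev:\Sf X\otimes\bD\to X$ be
the evaluation. As in \cite{Ehr23,EW26}, define $\partial_X:\oc\Sf X\to\Sf\oc X$ by
\[
  \ol{\partial_X}=(\oc\ev)\,\mm^2\,(\oc\Sf X\otimes h).
\]
We use this definition only through the next lemma.

\begin{lemma}\label{lem:key}
For every coalgebra $P$ and every $x:P\to\Sf^nX$,
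\[
  \ol{\partial^n\,x^\oc}=(\ol x)^\oc,
\]
where the promotion on the right is taken on the coalgebra
$P\otimes\bD^{\otimes n}$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n=1$, naturality of $\mm^2$ gives
\[
  \ol{\partial\,x^\oc}=(\oc\ev)\,\mm^2\,\big((\oc x)h_P\otimes h\big)
  =\oc\big(\ev\,(x\otimes\bD)\big)\,h_{P\otimes\bD}=(\ol x)^\oc .
\]
Let $x:P\to\Sf^{n+1}X$, and let $y:P\otimes\bD\to\Sf^nX$ be $x$ uncurried once. By
the case $n=1$, uncurrying $(\Sf\partial^n)\,\partial\,x^\oc$ once gives
$\partial^ny^\oc$. Apply the inductive hypothesis to $y$.
\end{proof}

\begin{theorem}\label{th:representable}
The family $\partial$ is a distributive law, and $[\varphi]$ is compatible with it
iff $\varphi^*$ is a coalgebra morphism. If $h$ is a representable $D$-differential
structure, then $\partial$ is a $D$-differential structure, which satisfies (sum)
iff $h$ does.
\end{theorem}
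\begin{proof}
Each equation compares two morphisms out of an object $\oc Z$. We precompose them
with an arbitrary promotion $x^\oc$, uncurry, and use \eqref{eq:prom},
\eqref{eq:bar} and Lemma~\ref{lem:key}.

\emph{Distributive law.} Naturality and the two axioms read
\begin{align*}
  \ol{(\Sf\oc f)\,\partial\,x^\oc}&=(f\,\ol x)^\oc=\ol{\partial\,(\oc\Sf f)\,x^\oc},\\
  \ol{(\Sf\der)\,\partial\,x^\oc}&=\ol x=\ol{\der\,x^\oc},\\
  \ol{(\Sf\dig)\,\partial\,x^\oc}&=\big((\ol x)^\oc\big)^\oc
   =\big(\ol{\partial\,x^\oc}\big)^\oc
   =\ol{\partial\,(\partial\,x^\oc)^\oc}
   =\ol{\partial\,(\oc\partial)\,\dig\,x^\oc}.
\end{align*}

\emph{Compatibility.} For $\varphi:D^m\rightharpoonup D^n$ and $x:P\to\Sf^mX$,
equation~\eqref{eq:pull} gives
\[
  \ol{\partial^n\,(\oc[\varphi])\,x^\oc}=\big(\ol x\,(P\otimes\varphi^*)\big)^\oc,
  \qquad
  \ol{[\varphi]\,\partial^m\,x^\oc}=(\ol x)^\oc\,(P\otimes\varphi^*).
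\]
These agree by \eqref{eq:prom} if $\varphi^*$ is a coalgebra morphism. Conversely,
for $P=1$ and $\ol x=\id$, their equality says that $\varphi^*$ is a coalgebra
morphism.

Now let $h$ be a representable $D$-differential structure. The symmetry $\gamma$ is
always a coalgebra morphism. Reading the table from right to left, we find that
$\pi_0$, $\flip$, $\iota_0$, $\theta$ and $\ell$ are compatible with $\partial$, and
that the two conditions (sum) are equivalent.

\emph{Equation~\eqref{eq:with}.} For $y:P\to\Sf X$ and $z:P\to\Sf Y$ we have
\[
  \ol{\Lambda\,(y\otimes z)}
  =(\ol y\otimes\ol z)(P\otimes\gamma\otimes\bD)(P\otimes P\otimes\delta),
\]
as both sides, precomposed with $P\otimes P\otimes e_i$, equal
$\sum_{l+r=i}\pi_ly\otimes\pi_rz$. Let $x:P\to\Sf(X_1\with X_2)$. By (R3) and
Lemma~\ref{lem:coalg}(a), the right-hand side of \eqref{eq:with}, precomposed with
$x^\oc$, is
$\Lambda\big(\partial\,((\Sf p_1)x)^\oc\otimes\partial\,((\Sf p_2)x)^\oc\big)\ct_P$.
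Its uncurrying is therefore
\[
  \big((p_1\ol x)^\oc\otimes(p_2\ol x)^\oc\big)
  (P\otimes\gamma\otimes\bD)(\ct_P\otimes\delta).
\]
The left-hand side gives
\[
  \chi\,(\ol x)^\oc=\big((p_1\ol x)^\oc\otimes(p_2\ol x)^\oc\big)\,\ct_{P\otimes\bD}.
\]
The two are equal by Lemma~\ref{lem:coalg}(b) and (c).
\end{proof}

\subsection{The Lafont situation}

\begin{theorem}\label{th:lafont}
A Lafont resource category with a representable $D$-summability structure has
exactly one representable $D$-differential structure. It satisfies (sum) if $D$ is
total.
\end{theorem}
\begin{proof}
For a commutative comonoid $C$, let $k_C:C\to\oc C$ be the unique comonoid morphism
with $\der\,k_C=\id$. For every comonoid morphism $u:C\to C'$ we have
\[
  \dig\,k_C=(\oc k_C)\,k_C,\qquad k_{C'}\,u=(\oc u)\,k_C,\qquad
  k_1=\mm^0,\qquad k_{C\otimes C'}=\mm^2(k_C\otimes k_{C'}).
\]
Indeed, all these maps are comonoid morphisms by (R2), and composing either side
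with $\der$ gives respectively $k_C$, $u$, $\id$ and $\id$. So $k_\bD$ is a
coalgebra structure, and every comonoid morphism between tensor powers of $\bD$ is
a coalgebra morphism. By Corollary~\ref{cor:bimonoid} this applies to $e_0$,
$\varepsilon$, $\delta$ and $\mu$, and to $\Delta$ when $D$ is total.

Let $h$ be any representable $D$-differential structure. By
Lemma~\ref{lem:coalg}(c), $\wk_\bD=\varepsilon$ and $\ct_\bD=\delta$. By
Lemma~\ref{lem:coalg}(a), $h=\id^\oc$ is then a comonoid morphism. Since
$\der\,h=\id$, we get $h=k_\bD$.
\end{proof}

\begin{remark}
A footnote in \cite[\S5.4]{EW26} leaves open whether totality is necessary for the
bimonad and bimonoid structures. It is, provided $\cL$ has a nonzero morphism. Let
$\hat a:D^0\to D^m$ pick the element $a$. Then
$\pi_b[\varphi][\hat a]=\pi_b[\varphi\hat a]$ is the identity if $\varphi(a)=b$, and
$0$ otherwise. So $[-]$ is faithful, and so is $(-)^*$ by \eqref{eq:pull}. Each of
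the equations $\sigma\theta=\sigma\,(\Sf\sigma)$ and
$\delta\Delta=\Delta\otimes\Delta$ therefore forces
$\erase\circ\add=\erase\times\erase$, which is totality.
\end{remark}

\section*{Conclusion}

The equations of coherent $D$-differentiation have two sources. Those between
structural maps already hold between partial functions on degrees. Those involving
the exponential follow from the commutation of promotion with uncurrying. The
argument is not limited to the six maps of the table: in a Lafont category, every
monoid morphism $\varphi$ between powers of $D$ in $\Par$ gives a natural
transformation $J[\varphi]$ between the corresponding powers of $\Tf$. We have used
partition associativity in both directions, and have not examined the weaker sums
of \cite{TW26}.

\end{document}
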